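\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{clproof}{\begin{list}{}{\setlength{\leftmargin}{3mm}}\item {\it Proof.} }{\hfill$\lozenge$\end{list}}

\newcommand{\Pc}{\mathcal P}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Bc}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ball}{\mathsf{Ball}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cml}{cml}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\val}{val}

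\title{Baker's Technique Along Contraction Sequences:\\ Reduced Bandwidth and the Growth of Red Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reduced bandwidth is a restriction of twin-width that is bounded on proper minor-closed classes and their first-order transductions, and on classes of bounded clique-width, stretch-width, or reduced component max-leaf.
We show that, given a contraction sequence witnessing low reduced bandwidth, weighted monotone first-order optimization problems can be approximated within $1\pm\eps$ in time $n^{O(1/\eps)}$.
These include \textsc{Independent Set}, \textsc{Clique}, \textsc{Vertex Cover}, and \textsc{Dominating Set}.
Every first-order optimization problem, monotone or not, can be solved exactly in time $2^{O(\sqrt n)}$.

Both results come from a separator theorem for contraction sequences.
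It also implies that graphs of bounded reduced bandwidth have clique-width $O(\sqrt n)$, and that deleting an $\eps$-fraction of their vertices leaves clique-width $O(\eps^{-1}\log n)$.

The proofs only use that balls in the red graphs grow linearly, and this is essentially the limit.
When they grow with degree $\gamma>1$, we obtain approximation schemes in time $2^{(\log n)^{\gamma+o(1)}}$, and the exponent $\gamma$ is optimal under the Exponential-Time Hypothesis.
In particular, under this hypothesis, \textsc{Independent Set} has a quasipolynomial-time but no polynomial-time approximation scheme for bounded reduced cutwidth.
\end{abstract}

\section{Introduction}

A contraction sequence\footnote{Formal definitions are in Section~\ref{sec:prelim}.} merges the vertices of a graph into a single part, two parts at a time.
At each step, a \emph{red graph} records the pairs of parts that are neither complete nor anti-complete.
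For a graph parameter $p$, the \emph{reduced parameter} $p^\downarrow$~\cite{BKW,tww6} is small when some sequence has only red graphs of small~$p$.
Maximum degree gives twin-width, for which first-order model checking is tractable once a sequence is given~\cite{tww1}.
The size of a largest component gives a parameter tied to clique-width~\cite{tww6}, for which even monadic second-order optimization is tractable~\cite{CMR}.

Bonnet, Chang, Duron, Geniet, and Kwon~\cite{BCDGK} proposed to search between these two extremes for parameters that support algorithms beyond first-order model checking.
They introduced reduced component max-leaf $\cml^\downarrow$, and solved \textsc{Maximum Independent Set} and related problems in polynomial time from a witness of low $\cml^\downarrow$.
They set aside the more general reduced bandwidth $\bw^\downarrow$, because it is bounded on planar graphs.
There has since turned out to be little room for exact algorithms: \textsc{Dominating Set}, \textsc{3-Coloring}, and \textsc{Feedback Vertex Set} are NP-hard already when $\cml^\downarrow\le 3$~\cite{BC-hard}.
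At the other end, it was asked several times whether \textsc{Maximum Independent Set} has a polynomial-time approximation scheme (PTAS) for bounded twin-width (see~\cite{tww3,BBDW}).
Bonnet, Dumas, and Duron~\cite{BDD} recently ruled this out under the Exponential-Time Hypothesis (ETH).
This leaves the following question.
\begin{quote}
Which red graphs allow approximation schemes, and for which problems?
\end{quote}

We show that the answer depends on how fast balls grow in the red graphs, and that the threshold lies at linear growth.
In particular, bandwidth is on the tractable side.

Let $\varphi(X)$ be a first-order formula with a free set variable $X$.
A \emph{solution} in a graph $G$ is a set $X\subseteq V(G)$ satisfying $\varphi$.
The formula is \emph{positive} if, in negation normal form, no atom $X(x)$ is negated.
Our main result is the following.

\begin{theorem}\label{thm:ptas}
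Fix a first-order formula $\varphi(X)$ and an integer $k$.
There is a deterministic algorithm that takes an $n$-vertex graph $G$ with non-negative vertex weights, a contraction sequence witnessing $\bw^\downarrow(G)\le k$, and $\eps\in(0,1]$, runs in time $n^{O(1/\eps)}$, and has the following guarantees whenever a solution exists.
\begin{enumerate}[(1)]
\item If $\varphi$ is positive, it finds a solution of weight at most $1+\eps$ times the minimum.
\item If every subset of a solution is a solution, it finds a solution of weight at least $1-\eps$ times the maximum.
\end{enumerate}
\end{theorem}

The first item covers the weighted versions of \textsc{Vertex Cover} and distance-$r$ \textsc{Dominating Set}.
The second covers those of \textsc{Clique} and distance-$r$ \textsc{Independent Set}.
The proof also handles several set variables, and \textsc{Maximum Induced Matching}.
To our knowledge, the best polynomial-time ratios for bounded reduced bandwidth were those inherited from twin-width: $n^{O(1/\log\log n)}$ for \textsc{Independent Set}~\cite{BBDW,BDD} and a constant for \textsc{Dominating Set}~\cite{tww3}.

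Theorem~\ref{thm:ptas} is a dense counterpart of the meta-theorem of Dawar, Grohe, Kreutzer, and Schweikardt~\cite{DGKS} for proper minor-closed classes, which builds on Baker's technique~\cite{Baker}.
Dvo\v{r}\'ak~\cite{Dvorak-game,Dvorak-meta} extended such meta-theorems to further sparse classes.
Reduced bandwidth is bounded on proper minor-closed classes~\cite{BKW}, but also on their first-order transductions, on unit interval graphs, and on classes of bounded clique-width, stretch-width, or $\cml^\downarrow$~\cite{BCDGK}.

Monotonicity is not needed for exact algorithms.

\begin{theorem}\label{thm:exact}
Fix any first-order formula $\varphi(X)$ and an integer $k$.
Given a vertex-weighted $n$-vertex graph $G$ and a contraction sequence witnessing $\bw^\downarrow(G)\le k$, a solution of minimum or maximum weight, if there is one, can be found in time $2^{O(\sqrt n)}$.
\end{theorem}

Behind both theorems is a separator theorem in which the two sides are not anti-complete, but interact with low rank.
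It has the following structural consequences.

\begin{theorem}\label{thm:structure}
Fix an integer $k$, and let $G$ be an $n$-vertex graph with $\bw^\downarrow(G)\le k$.
\begin{enumerate}[(1)]
\item The clique-width of $G$ is $O(\sqrt n)$. If $G$ has no $K_{t,t}$ subgraph, its treewidth is $O(\sqrt{tn})$.
\item For every $\eps\in(0,1]$, there are sets $D_1,\dots,D_J\subseteq V(G)$ such that each vertex is in at most $\eps J$ of them, and each $G-D_j$ has clique-width $O(\eps^{-1}\log n)$.
\end{enumerate}
\end{theorem}

The first item extends the $O(\sqrt n)$ separator bound for minor-closed classes~\cite{AST}.
For weakly sparse classes of bounded $\cml^\downarrow$, the treewidth bounds of~\cite{BCDGK} were $O(n^{2/3+\eps})$ and $\Omega(\sqrt n)$, so it closes this gap.
It also explains why 3-dimensional grids, of treewidth $\Theta(n^{2/3})$, have unbounded reduced bandwidth, another result of~\cite{BCDGK}.
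In the second item the dependence on $n$ cannot be removed (see Section~\ref{sec:rankwidth}), unlike in Baker's decomposition of planar graphs.

Combined with known algorithms, our structural bounds also give results that need no witness.

\begin{corollary}\label{cor:free}
The following hold when no contraction sequence is given.
On every class of bounded reduced bandwidth, \textsc{Maximum Independent Set}, \textsc{Dominating Set}, \textsc{3-Coloring}, and \textsc{Feedback Vertex Set} can be solved in time $2^{O(\sqrt n)}$.
On every class of bounded reduced cutwidth, \textsc{Maximum Weight Independent Set} has a quasipolynomial-time approximation scheme (QPTAS).
\end{corollary}

We then determine what happens beyond bandwidth.
For $\gamma\ge1$, let $\gr_\gamma(H)$ be the least positive integer $k$ such that every ball of integer radius $\rho\ge 1$ in $H$ has at most $k\rho^\gamma$ vertices.
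Bounded bandwidth implies bounded $\gr_1$, and we prove Theorems~\ref{thm:ptas} to~\ref{thm:structure} for~$\gr_1^\downarrow$.

\begin{theorem}\label{thm:growth}
Let $\gamma>1$ be rational, and consider graphs given with a contraction sequence witnessing $\gr_\gamma^\downarrow\le k$.
\begin{enumerate}[(1)]
\item For fixed $k$, $\varphi$, and $\eps$, the approximations of Theorem~\ref{thm:ptas} can be computed in time $2^{(\log n)^{\gamma+o(1)}}$, and the optima of Theorem~\ref{thm:exact} in time $2^{n^{\gamma/(\gamma+1)+o(1)}}$.
\item Assume the ETH. For some $k$, \textsc{Maximum Independent Set} has no constant-factor approximation in time $2^{(\log n)^{\gamma-\eta}}$ for any $\eta>0$, and no exact algorithm in time $2^{o(n^{\gamma/(\gamma+1)})}$.
\end{enumerate}
\end{theorem}

The lower bounds hold for essentially every reduced parameter that allows such growth (Theorem~\ref{thm:hard}), and growth $\rho\log^{C}\rho$, for some constant $C$, already excludes a PTAS.
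Table~\ref{tab:summary} gives the resulting picture.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
Red graphs have bounded\dots & Approximation of monotone first-order problems\\
\hline
component size & exact in polynomial time~\cite{CMR}\\
component max-leaf, bandwidth, or $\gr_1$ & PTAS\\
$\gr_\gamma$ with $\gamma>1$ & scheme in time $2^{(\log n)^{\gamma+o(1)}}$, optimal exponent\\
cutwidth & QPTAS, no PTAS\\
treewidth and degree, or only degree & no QPTAS (compare~\cite{BDD})\\
\hline
\end{tabular}
\caption{A contraction sequence is part of the input. The negative entries assume the ETH, and hold for \textsc{Maximum Independent Set} when the bound on the red graphs is a large enough constant.}
\label{tab:summary}
\end{table}

Let us outline the proofs and their sources.
In~\cite{BCDGK}, separators are found by stopping the sequence when a part or a component first becomes heavy.
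We stop it when a red \emph{ball} first becomes heavy, and apply region growing~\cite{Awerbuch,LR} inside that ball.
Under linear growth, this gives $r$ balanced cuts of rank $O(r)$ with pairwise disjoint boundaries.
We cut recursively, and keep the interfaces small as in the classical approximations of treewidth and rank-width~\cite{RS13,OS}.
With $r=\Theta(\eps^{-1}\log n)$, the total loss is $\eps$ and the tables have polynomial size.
To treat all formulas at once, we unfold $\varphi$ into a Boolean circuit that follows the sequence.
This is a variant of the model-checking algorithms of~\cite{tww1,GPPT} that preserves positivity.
For minimization, boundaries are duplicated instead of deleted, as in~\cite{Baker} and in Dvo\v{r}\'ak's overlays~\cite{Dvorak-thin}.
The lower bounds adapt the reduction of~\cite{BDD}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\log$ is in base $2$.
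In a graph $H$, $\Ball_H(x,\rho)$ is the set of vertices at distance at most $\rho$ from $x$, and $N^\rho_H[S]$ is the union of these balls over $x\in S$.
Weights are rational, and we omit from running times a polynomial factor in their encoding length.

\subsection{Contraction sequences and growth}

Two disjoint vertex sets of $G$ are \emph{homogeneous} if they are complete or anti-complete to each other.
The \emph{red graph} of a partition $\Pc$ of $V(G)$ has vertex set $\Pc$, and its edges are the non-homogeneous pairs.
A \emph{contraction sequence} is a sequence of partitions $\Pc_n,\dots,\Pc_1$ in which $\Pc_n$ consists of singletons and $\Pc_t$ arises from $\Pc_{t+1}$ by merging two parts.
We denote by $\Rc_t$ the red graph of $\Pc_t$.
The sequence \emph{witnesses} $p^\downarrow(G)\le k$ if $p(\Rc_t)\le k$ for all $t$, and $p^\downarrow(G)$ is the least $k$ that has a witness.

If two parts are adjacent in $\Rc_t$ and $s\le t$, then the parts of $\Pc_s$ containing them are equal or adjacent.
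Hence red distances never increase along the sequence.
Restricting the sequence to an induced subgraph of $G$ replaces the red graphs by subgraphs.

A graph has \emph{bandwidth} at most $b$ if its vertices can be ordered so that adjacent ones are at most $b$ positions apart.
It then has $\gr_1\le 2b+1$.
It has \emph{cutwidth} at most $b$ if they can be ordered so that at most $b$ edges leave each prefix.
A connected graph of cutwidth at most $b$ and diameter at most $L$ has at most $(2L+1)^b$ vertices~\cite[Section~4.2]{BCDGK}.
So cutwidth at most $b\ge1$ implies $\gr_b\le5^b$.

\paragraph{Convention.}
In Sections~\ref{sec:sep} to~\ref{sec:algo}, we fix an integer $k$ and a rational $\gamma\ge1$.
The graph $G$ has $n\ge2$ vertices and comes with a sequence witnessing $\gr_\gamma^\downarrow(G)\le k$.
Red degrees are thus at most $k-1$.
We set
\[
\beta:=\frac1{20(k+2)},\qquad
\kappa(r):=\begin{cases} r&\text{if }\gamma=1,\\ (r\log 2r)^\gamma&\text{if }\gamma>1.\end{cases}
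\]
Hidden constants depend only on $k$, $\gamma$, and the formula under consideration.

\subsection{Rank-width and treewidth}

For disjoint $A,B\subseteq V(G)$, let $\rk(A,B)$ be the binary rank of the adjacency matrix between $A$ and~$B$.
The \emph{rank-width} of $G$ is the least $w$ such that $V(G)$ can be recursively bipartitioned down to singletons, with $\rk(U,V(G)\setminus U)\le w$ for every set $U$ that appears.

\begin{lemma}\label{lem:cw}
In a class of bounded twin-width, every $n$-vertex graph of rank-width at most $w\ge1$ has a clique-width expression with $O(w)$ labels.
One can be computed from the graph alone in time $2^{O(w)}n^{O(1)}$.
\end{lemma}
\begin{proof}
The algorithm of Oum and Seymour~\cite{OS} finds a decomposition of width at most $3w+1$ in this time.
For each set $U$ in it, the neighborhood outside $U$ of a vertex of $U$ is determined by its trace on a column basis, which has at most $3w+1$ vertices.
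In a class of bounded twin-width, neighborhoods have $O(|Y|)$ distinct traces on any non-empty set $Y$~\cite{BFLP,Przybyszewski}.
So the vertices of $U$ have $O(w)$ distinct neighborhoods outside $U$.
A decomposition with at most $w'$ such neighborhoods for each $U$ yields an expression with at most $2w'$ labels~\cite{Rao}.
\end{proof}

\begin{lemma}\label{lem:tw}
Let $H$ be a graph and $a\ge1$.
Suppose that for every $W\subseteq V(H)$ with $|W|\ge a$, there is a set $S$ of at most $a$ vertices such that each component of $H-S$ contains at most $(1-\beta)|W|$ vertices of $W$.
Then $H$ has treewidth $O(a/\beta)$.
\end{lemma}
\begin{proof}
Fix any $W$.
While a remaining component $C$ contains more than half of $W$, remove the set $S$ given for $W\cap C$, or $W\cap C$ itself if it has fewer than $a$ vertices.
This stops within $\lceil1/\beta\rceil$ rounds.
So every $W$ has a $\frac12$-balanced separator of size $O(a/\beta)$, which bounds the treewidth by $O(a/\beta)$~\cite{RS2}.
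\end{proof}

\subsection{Multiplicative weights}

The following standard argument (see~\cite{AHK}) turns a guarantee on average into a guarantee for every element.

\begin{lemma}\label{lem:mwu}
Let $Y$ be a set with $|Y|\ge2$, let $\delta\in(0,1]$, and let $\Lambda\ge1$ be an integer.
Suppose that a procedure, given positive weights $\pi$ on $Y$, returns $z\colon Y\to\{0,\dots,\Lambda\}$ with $\sum_x\pi(x)z(x)\le\delta\pi(Y)$.
Then with $J=\lceil\Lambda\delta^{-1}\log|Y|\rceil$ calls, we obtain outputs $z_1,\dots,z_J$ such that $\sum_jz_j(x)\le3\delta J$ for all $x\in Y$.
\end{lemma}
\begin{proof}
Start with $\pi_1=1$, let $z_j$ be the output for $\pi_j$, and set $\pi_{j+1}(x)=\pi_j(x)(1+z_j(x)/\Lambda)$.
Since $2^u\le1+u\le 2^{2u}$ on $[0,1]$, we have
\[2^{\sum_jz_j(x)/\Lambda}\le\pi_{J+1}(x)\le\pi_{J+1}(Y)\le|Y|(1+\delta/\Lambda)^J\le|Y|\,2^{2\delta J/\Lambda}.\]
Taking logarithms gives the bound.
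\end{proof}

\section{Separators along a contraction sequence}\label{sec:sep}

Section~\ref{sec:window} proves the separator lemma on which all our upper bounds rely.
Sections~\ref{sec:rankwidth} and~\ref{sec:treewidth} derive Theorem~\ref{thm:structure} and Corollary~\ref{cor:free} from it.

\subsection{The separator lemma}\label{sec:window}

We will have to balance both vertices and gates of a circuit, and the gates appear gradually along the sequence.
The next definition covers both cases.
Consider a finite set $W$ in which every element has an \emph{anchor} in $V(G)$ and a \emph{date} in $[n]$.
We call $W$ \emph{$c$-scattered} if
\begin{itemize}
\item for each $t<n$, at most $c$ elements have date $t$, and
\item for each vertex $v$, at most $c$ elements have date $n$ and anchor $v$.
\end{itemize}
For $\Cc\subseteq\Pc_s$, let $\mu_s(\Cc)$ be the fraction of the elements of $W$ that have date at least $s$ and anchor in a part of $\Cc$.

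\begin{lemma}\label{lem:window}
Given a $c$-scattered set $W$ with $|W|\ge20c$ and an integer $\rho\ge1$, one can find in polynomial time $s\in[n]$ and $\Cc\subseteq\Pc_s$ such that $\Cc^+:=N^\rho_{\Rc_s}[\Cc]$ satisfies
\[\mu_s(\Cc)\ge\beta,\qquad \mu_s(\Cc^+)\le\tfrac12,\qquad |\Cc^+|=O(\kappa(\rho)).\]
\end{lemma}
\begin{proof}
Let $M\ge2$ be the least integer with $\beta2^M\ge 2k(2M\rho)^\gamma/\rho$.
Set $L:=M\rho$ and $\lambda:=2k(2L)^\gamma/\rho$, so that $\beta 2^M\ge\lambda$.
We have $M=O(1)$ if $\gamma=1$, and $M=O(\log2\rho)$ in general.
Thus balls of radius $2L$ have $O(\kappa(\rho))$ parts.

Let $t$ be the largest index such that some ball $\Zc_0$ of radius $L$ in $\Rc_t$ has $\mu_t(\Zc_0)\ge1/4$.
The index $1$ has this property.
The index $n$ does not, since $\Rc_n$ is edgeless and $c\le|W|/20$.
Set $s:=t+1$.
By the choice of $t$,
\begin{equation}\label{eq:light}
\text{every ball of radius $L$ in $\Rc_s$ has $\mu_s$-measure less than $1/4$.}
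\end{equation}

\begin{claim}
Some ball $\Zc$ of radius $L$ in $\Rc_s$ has $\mu_s(\Zc)\ge4\beta$.
\end{claim}
\begin{clproof}
Let $P^*=P'\cup P''$ be the part created in $\Pc_t$.
Note that $\Rc_t-P^*=\Rc_s-\{P',P''\}$.
Consider a shortest path in $\Rc_t$ from the center of $\Zc_0$ to a part $Q\in\Zc_0\setminus\{P^*\}$.
Either the whole path is in $\Rc_s$, or it ends with a path of $\Rc_s$ from a red neighbor of $P^*$ to $Q$.
So $\bigcup\Zc_0$ is covered by at most $k+2$ balls of radius $L$ of $\Rc_s$.
Their centers are $P'$, $P''$, the red neighbors of $P^*$, and the center of $\Zc_0$ if it is not $P^*$.
At most $|W|/20$ elements have date $t$, so the $\mu_s$-measures of these balls sum to at least $1/5=4\beta(k+2)$.
\end{clproof}

From now on, balls are taken in $\Rc_s$.

\begin{claim}
The ball $\Zc$ is covered by at most $\lambda$ balls of radius $\rho$ centered in $\Zc$.
\end{claim}
\begin{clproof}
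Take as centers a maximal subset of $\Zc$ with pairwise distances more than $\rho$.
If there is only one, we are done.
Otherwise, each center starts a shortest path of length more than $\rho$, so the ball of radius $\lfloor\rho/2\rfloor$ around it has at least $\rho/2$ parts.
These balls are pairwise disjoint and lie in a ball of radius $2L$, which has at most $k(2L)^\gamma$ parts.
\end{clproof}

We build $\Cc$ greedily from the empty set, maintaining $\mu_s(\Cc^+)\le2\mu_s(\Cc)$.
Suppose that $\mu_s(\Cc^+)<2\beta$, and write $\nu(\mathcal A):=\mu_s(\mathcal A\setminus\Cc^+)$.
Then $\nu(\Zc)>2\beta$, so some $P\in\Zc$ has $\nu(\Ball(P,\rho))>2\beta/\lambda$.
There is $j\in[M-1]$ with
\[\nu(\Ball(P,(j+1)\rho))\le2\,\nu(\Ball(P,j\rho)),\]
as otherwise $\nu(\Ball(P,M\rho))>2^{M}\beta/\lambda\ge1$.
We add $\Ball(P,j\rho)$ to $\Cc$.
This increases $\mu_s(\Cc)$ by at least $\nu(\Ball(P,j\rho))$, and $\mu_s(\Cc^+)$ by exactly $\nu(\Ball(P,(j+1)\rho))$.
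So the invariant is preserved.
The second increase is positive, and is less than $1/4$ by~\eqref{eq:light}.

When the process stops, $2\beta\le\mu_s(\Cc^+)<2\beta+1/4\le1/2$, hence $\mu_s(\Cc)\ge\beta$.
Finally, $\Cc^+$ lies within distance $2L$ of the center of $\Zc$.
\end{proof}

Given $s$ and $\Cc$, the \emph{level} $\lev(v)\in\{0,1,\dots,\infty\}$ of a vertex $v$ is the distance in $\Rc_s$ from its part to $\Cc$.

\begin{corollary}\label{cor:cuts}
Given $W\subseteq V(G)$ with $|W|\ge20$ and an integer $r\ge1$, one can find in polynomial time $r$ partitions $(A_i,S_i,B_i)_{i\in[r]}$ of $V(G)$ such that
\begin{enumerate}[(1)]
\item the sets $S_i$ are pairwise disjoint,
\item $|W\setminus A_i|\le(1-\beta)|W|$ and $|W\setminus B_i|\le(1-\beta)|W|$, and
\item $A_i$ splits into $O(\kappa(r))$ classes such that vertices in the same class have the same neighbors in $B_i$. In particular, $\rk(A_i,B_i)=O(\kappa(r))$.
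\end{enumerate}
\end{corollary}
\begin{proof}
Give each vertex of $W$ date $n$ and itself as anchor, and apply Lemma~\ref{lem:window} with $c=1$ and $\rho=r$.
Let $A_i$, $S_i$, and $B_i$ consist of the vertices of level less than $i$, equal to $i$, and more than $i$, respectively.
Then $\bigcup\Cc\subseteq A_i$ and $A_i\cup S_i\subseteq\bigcup\Cc^+$, which gives~(2).
The classes in~(3) are the parts of $\Pc_s$ inside $A_i$, since no red edge joins them to a part inside $B_i$.
\end{proof}

\subsection{Clique-width}\label{sec:rankwidth}

\begin{theorem}\label{thm:rw}
The following hold.
\begin{enumerate}[(1)]
\item For every integer $r\ge1$, the clique-width of $G$ is $O(\kappa(r)+n/r)$.
\item Given $\eps\in(0,1]$, one can compute in time polynomial in $n$ and $1/\eps$ sets $D_1,\dots,D_J$ such that each vertex is in at most $\eps J$ of them, and each $G-D_j$ has clique-width $O(\kappa(\eps^{-1}\log n))$.
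\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cw}, it suffices to bound the rank-width.
Suppose that for every $W$ with $|W|\ge20$ we can choose a partition $(A,S,B)$ that satisfies item~(2) of Corollary~\ref{cor:cuts} and $\rk(A,B)\le m$, where $m\ge20$.
We decompose $V(G)$ recursively, while growing a set $D$ of deleted vertices.

Let $U$ be the current set, initially $V(G)$ at depth $0$.
The \emph{rank} of $U$ is $\rk(U,V(G)\setminus(U\cup D))$, and later deletions cannot increase it.
If $|U|<20$, we split $U$ arbitrarily down to singletons.
Otherwise we choose $W$ as follows.
If the depth is odd and the rank of $U$ is at least $20$, then $W\subseteq V(G)\setminus(U\cup D)$ is a column basis of the matrix defining this rank.
In all other cases, $W=U$.
We take the partition $(A,S,B)$ for $W$, add $U\cap S$ to $D$, and recurse on $U\cap A$ and $U\cap B$.

If $U$ has rank $R$, then its children have rank at most $R+m$.
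When $W$ is a column basis, the rank of $U\cap A$ is in fact at most
\[\rk\big(U\cap A,(U\cap B)\cup W\big)\le\rk(A,B)+|W\setminus B|\le m+(1-\beta)R,\]
and symmetrically for $U\cap B$.
Since $m+(1-\beta)(2m/\beta+m)\le2m/\beta$, induction shows that ranks are at most $2m/\beta$ at even depths and at most $3m/\beta$ at odd depths.
So $G-D$ has rank-width at most $3m/\beta$.
Each step at even depth shrinks $U$ by a factor $1-\beta$.
Hence deletions take place at no more than $\ell:=2\lceil\beta^{-1}\ln n\rceil$ different depths.

For~(1), pick $i$ with $|S_i|\le n/r$ in Corollary~\ref{cor:cuts}, and use the partition $(A_i\cup S_i,\emptyset,B_i)$.
Then $m=O(\kappa(r)+n/r)$ and $D=\emptyset$.

For~(2), let $r:=\lceil3\ell/\eps\rceil$.
Given weights $\pi$ on $V(G)$, use the partition $(A_i,S_i,B_i)$ minimizing $\pi(U\cap S_i)$, which is then at most $\pi(U)/r$.
Sets at the same depth are disjoint, so $\pi(D)\le\ell\pi(V(G))/r\le\frac\eps3\pi(V(G))$.
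We conclude by applying Lemma~\ref{lem:mwu} to the indicator function of $D$.
\end{proof}

The bound in~(2) must depend on $n$.
The \emph{lexicographic power} $F^{[b]}$ has vertex set $V(F)^b$, and two tuples are adjacent when they are adjacent in $F$ at the first coordinate where they differ.
The copies of $F$ obtained by fixing all but the last coordinate are modules.
Contracting them one after the other, and iterating, gives the following.
\begin{equation}\label{eq:lex}
\parbox{0.85\textwidth}{Every contraction sequence of $F$ yields one of $F^{[b]}$ with the same red graphs, up to isolated vertices.}
\end{equation}
Now let $F$ be a planar grid with $a$ vertices and clique-width more than $w$.
An induced subgraph of $F^{[b]}$ of clique-width at most $w$ has no induced copy of $F$.
By induction on $b$, it has at most $(a-1)^b$ vertices, which is a vanishing fraction of $a^b$.

\subsection{Treewidth}\label{sec:treewidth}

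\begin{theorem}\label{thm:tw}
Let $e:=|E(G)|$ and let $r\ge1$ be an integer.
The treewidth of $G$ is $O(\sqrt{e\kappa(r)}+n/r+1)$.
If $G$ has no $K_{t,t}$ subgraph, it is also $O(t\kappa(r)+n/r)$.
\end{theorem}
\begin{proof}
Given $W$ with $|W|\ge 20$, pick $i$ with $|S_i|\le n/r$ in Corollary~\ref{cor:cuts}.
Each class $P$ of $A_i$ is complete to $N(P)\cap B_i$.
Remove $S_i$ and, for each $P$, the smaller of these two sets.
No edge remains between $A_i$ and $B_i$, so every component contains at most $(1-\beta)|W|$ vertices of $W$.
If $e_P$ edges join $P$ to $B_i$, the set removed for $P$ has size at most $\sqrt{e_P}$, and $\sum_P\sqrt{e_P}=O(\sqrt{e\kappa(r)})$ by the Cauchy--Schwarz inequality.
If $G$ has no $K_{t,t}$ subgraph, this set has size less than $t$.
Both bounds follow from Lemma~\ref{lem:tw}.
\end{proof}

Theorem~\ref{thm:structure} follows from Theorems~\ref{thm:rw} and~\ref{thm:tw} for $\gamma=1$, with $r=\lceil\sqrt n\rceil$ and $r=\lceil\sqrt{n/t}\rceil$ respectively.

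\begin{proof}[Proof of Corollary~\ref{cor:free}]
For bounded reduced bandwidth, Theorem~\ref{thm:rw} and Lemma~\ref{lem:cw} give a clique-width expression with $w=O(\sqrt n)$ labels in time $2^{O(\sqrt n)}$.
From it, the four problems can be solved in time $2^{O(w)}n^{O(1)}$~\cite{BTV,KR,BK}.

A class of bounded reduced cutwidth lies in a hereditary class $\{G:\gr_\gamma^\downarrow(G)\le k\}$.
After removing isolated vertices we have $n\le2e$.
Theorem~\ref{thm:tw} with $r=\lceil e^{1/(\gamma+2)}\rceil$ then gives treewidth at most $e^{(\gamma+1)/(\gamma+2)+o(1)}$.
Bonnet and Chang~\cite{BC-qptas} proved that \textsc{Maximum Weight Independent Set} has a QPTAS on every hereditary class whose $e$-edge graphs have balanced separators of size $O(e^b)$ for some $b<1$.
Their algorithm only takes the weighted graph as input.
\end{proof}

\section{From formulas to circuits}\label{sec:circuit}

From now on we allow several set variables, and $G$ may carry a fixed number of unary predicates.
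Fix a first-order formula $\varphi(X_1,\dots,X_h)$ in negation normal form, with no free vertex variable and with quantifier rank $q\ge1$.
It is \emph{positive} if no atom $X_i(x)$ is negated.
We build a circuit that evaluates $\varphi$, and whose gates are local in the red graphs.

\subsection{Basic formulas}

A \emph{formula over a partition $\Pc$} is a formula in negation normal form with variables $x_j^P$, where $j\in[q]$ and $P\in\Pc$.
The variable $x_j^P$ ranges over $P$, and we require the index $j$ to increase strictly along nested quantifiers.
The formula \emph{mentions} $P$ if some $x_j^P$ occurs in it.
After renaming variables, $\varphi$ is a sentence over $\Pc_1$.
Two formulas are \emph{equivalent} if they agree in $G$ for all values of $X_1,\dots,X_h$ and of their free variables.

The \emph{basic} formulas are defined inductively.
\begin{itemize}
\item A literal is basic unless it mentions two distinct homogeneous parts.
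\item Let $y=x_j^P$, and let $\Psi$ be a non-empty set of basic formulas, each of which has $y$ as a free variable and only quantifies variables of index more than $j$. Then $\exists y\bigwedge\Psi$ and $\forall y\bigvee\Psi$ are basic.
\end{itemize}

\begin{lemma}\label{lem:basic}
Every formula $\theta$ over $\Pc$ is equivalent to a combination by $\wedge$ and $\vee$, possibly constant, of basic formulas.
Their free variables are free in $\theta$, their quantified variables are quantified in $\theta$, and they are positive if $\theta$ is.
\end{lemma}
\begin{proof}
We use induction on $\theta$.
A literal that is not basic tests adjacency or equality between two distinct homogeneous parts, so it is constant.
The connectives $\wedge$ and $\vee$ are immediate.
For $\theta=\exists y\,\theta'$, write the combination for $\theta'$ in disjunctive normal form and distribute $\exists y$ over the disjunction.
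In each conjunction, move out the basic formulas in which $y$ is not free.
What remains is basic, or is an empty conjunction, which is true since parts are non-empty.
The case of $\forall$ is dual.
\end{proof}

\begin{lemma}\label{lem:local}
The parts mentioned by a basic formula over $\Pc$ of quantifier rank at most $j$ are pairwise at distance at most $2^j$ in the red graph of $\Pc$.
\end{lemma}
\begin{proof}
This holds for literals.
In the inductive step, every member of $\Psi$ mentions the range of $y$, so every mentioned part is within distance $2^{j-1}$ of it.
\end{proof}

\subsection{The circuit}

Let $\Bc_t$ be the set of basic sentences over $\Pc_t$.
If $\varphi$ is positive, we only keep the positive ones.
Set $d:=2^q$.
Since conjunctions and disjunctions are taken over sets, only boundedly many basic sentences can be written with a bounded set of parts.
By Lemma~\ref{lem:local} and the bound on red degrees, each part of $\Pc_t$ is mentioned by at most $c_0$ sentences of $\Bc_t$, for a constant $c_0$.
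Set $c:=c_0+h$.

The \emph{gates} are the sentences in $\Bc_1\cup\dots\cup\Bc_n$, together with the \emph{sources} $X_i(v)$ for $i\in[h]$ and $v\in V(G)$.
The \emph{support} of a sentence is the union of the parts it mentions, and its date is the largest $t$ such that it belongs to $\Bc_t$.
The source $X_i(v)$ has support $\{v\}$ and date $n$.
The anchor of a gate is any vertex of its support.
Each sentence $g$ is equivalent to a Boolean function $f_g$ of boundedly many gates, called its \emph{arguments}, which we define as follows.
\begin{itemize}
\item Suppose $g$ has date $n$. As $\Rc_n$ is edgeless, $g$ mentions a single part $\{v\}$. Its arguments are $X_1(v),\dots,X_h(v)$.
\item Suppose $g$ has date $t<n$. Then $g$ mentions the part $P^*=P'\cup P''$ created in $\Pc_t$. Replace each subformula $\exists x_j^{P^*}\theta(x_j^{P^*})$ by $\exists x_j^{P'}\theta(x_j^{P'})\vee\exists x_j^{P''}\theta(x_j^{P''})$, and dually for $\forall$. This gives an equivalent sentence over $\Pc_{t+1}$. Lemma~\ref{lem:basic} expresses it as a function $f_g$ of sentences of $\Bc_{t+1}$, which are the arguments of $g$.
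\end{itemize}
Similarly, $\varphi$ is equivalent to a function $f_\varphi$ of the at most $c$ gates of $\Bc_1$.
The resulting circuit is acyclic and can be built in polynomial time.
If $\varphi$ is positive, then $f_\varphi$ and all the functions $f_g$ are monotone.

\begin{lemma}\label{lem:circuit}
The circuit has the following properties.
\begin{enumerate}[(1)]
\item The set of gates is $c$-scattered. In particular, there are $O(n)$ gates.
\item If $g'$ is an argument of $g$, then the support of $g'$ is contained in that of $g$, and the date of $g'$ is at least that of $g$.
\item If $g$ has date at least $s$, then the parts of $\Pc_s$ meeting its support are pairwise at distance at most $d$ in $\Rc_s$.
\item If $g$ has date less than $s$, then its arguments of date at least $s$ belong to $\Bc_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
All sentences of date $t<n$ mention the part created in $\Pc_t$, and those of date $n$ and anchor $v$ mention $\{v\}$.
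This gives~(1).
Item~(2) holds by construction.
Item~(3) follows from Lemma~\ref{lem:local}, as red distances do not increase.
For~(4), let $g$ have date $t$ and let its argument $g'$ have date $t'$, so that $t+1\le s\le t'$.
The parts mentioned by $g'$ belong to both $\Pc_{t+1}$ and $\Pc_{t'}$, hence to $\Pc_s$.
Homogeneity of two sets does not depend on the partition, so $g'\in\Bc_s$.
\end{proof}

\section{Algorithmic applications}\label{sec:algo}

We keep the formula and the circuit of Section~\ref{sec:circuit}.
A \emph{solution} is a tuple $(X_1,\dots,X_h)$ satisfying~$\varphi$.
Each source $x$ has a weight $w(x)$, and the weight of a solution is the total weight of the sources that it makes true.
Section~\ref{sec:split} transfers the separator lemma to the circuit and proves Theorem~\ref{thm:exact}.
Section~\ref{sec:ptas} proves Theorem~\ref{thm:ptas}.

\subsection{Splitting the circuit}\label{sec:split}

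\begin{lemma}\label{lem:split}
Given a set $W$ of at least $20c$ gates and an integer $r\ge1$, one can find in polynomial time a set $Z$ of $O(\kappa(r))$ gates and $r$ pairs $(A_i,B_i)$ of sets of gates such that
\begin{enumerate}[(1)]
\item for each $i$, every gate is in $A_i\cup B_i$,
\item the arguments of gates of $A_i$ are in $A_i\cup Z$, and those of gates of $B_i$ are in $B_i\cup Z$,
\item the sets $A_i\cap B_i$ are pairwise disjoint, and
\item $|W\cap A_i|\le(1-\beta)|W|$ and $|W\cap B_i|\le(1-\beta)|W|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:window} to $W$ with $\rho=rd$, to get $s$, $\Cc$, and the corresponding levels.
Call a gate \emph{old} if its date is at least $s$, and \emph{new} otherwise.
For $i\in[r]$, define
\begin{align*}
A_i&:=\{\text{old gates with }\lev\le id\text{ on their whole support}\},\\
B_i&:=\{\text{old gates with }\lev>(i-1)d\text{ on their whole support}\}\cup\{\text{new gates}\}.
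\end{align*}
Let $Z$ be the set of sentences of $\Bc_s$ that mention a part of $\Cc^+$.
Then $|Z|\le c|\Cc^+|=O(\kappa(r))$.

A gate outside $B_i$ is old and has a vertex of level at most $(i-1)d$ in its support.
By Lemma~\ref{lem:circuit}(3) it is in $A_i$, which proves~(1).

By Lemma~\ref{lem:circuit}(2), the arguments of a gate of $A_i$ are in $A_i$, and those of an old gate of $B_i$ are in $B_i$.
Let $g'\notin B_i$ be an argument of a new gate.
Then $g'$ is old, so $g'\in\Bc_s$ by Lemma~\ref{lem:circuit}(4).
Its support contains a vertex of level at most $(i-1)d\le\rho$, so $g'\in Z$.
This proves~(2).

Gates of $A_i\cap B_i$ have their anchor at a level in $((i-1)d,id]$, which proves~(3).
Finally, gates of $A_i$ are old and anchored in $\bigcup\Cc^+$, while no old gate anchored in $\bigcup\Cc$ is in $B_i$.
So~(4) follows from $\mu_s(\Cc^+)\le1/2$ and $\mu_s(\Cc)\ge\beta$.
\end{proof}

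\begin{theorem}\label{thm:exact-general}
For every integer $r\ge1$ and all rational weights, a solution of minimum weight, if there is one, can be found in time $2^{O(\kappa(r)+n/r)}n^{O(1)}$.
\end{theorem}
\begin{proof}
Let $\Gamma$ be the graph on the gates in which each gate forms a clique with its arguments.
Given $W$, apply Lemma~\ref{lem:split} and pick $i$ with $|A_i\cap B_i|=O(n/r)$.
Every edge of $\Gamma$ lies inside $A_i\cup Z$ or inside $B_i\cup Z$.
So, after removing $Z\cup(A_i\cap B_i)$, every component lies inside $A_i$ or inside $B_i$.
By Lemma~\ref{lem:tw}, the treewidth of $\Gamma$ is $O(\kappa(r)+n/r)$.

A tree-decomposition of this width, up to a constant factor, can be computed in the claimed time~\cite{RS13}.
We add $\Bc_1$ to every bag.
Solutions correspond to the Boolean assignments of the gates that satisfy $f_\varphi$ and in which each sentence $g$ takes the value given by $f_g$.
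Each of these constraints has its variables in one bag, so standard dynamic programming finds an optimal assignment.
\end{proof}

Negating the weights handles maximization.
Taking $r=\lceil n^{1/(\gamma+1)}\rceil$ gives Theorem~\ref{thm:exact} and the exact algorithm of Theorem~\ref{thm:growth}(1).

\subsection{Approximation schemes}\label{sec:ptas}

We now split the circuit recursively.
Only the gates of $Z$ are kept consistent between the two sides, and the other gates of $A_i\cap B_i$ get an independent copy on each side.

A \emph{piece} is a pair $(K,T)$ of sets of gates such that all arguments of gates of $K$ are in $K\cup T$.
We call $T$ its \emph{interface}.
Given $Z$ and a pair $(A_i,B_i)$ from Lemma~\ref{lem:split}, we set $T^+:=T\cup(Z\cap K)$, and \emph{split} $(K,T)$ into
\[
(K_1,T_1):=\big(K\cap A_i,\ T^+\cap(A_i\cup Z)\big)\quad\text{and}\quad(K_2,T_2):=\big(K\cap B_i,\ T^+\cap(B_i\cup Z)\big).
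\]
These are pieces.
Indeed, an argument of a gate of $K_1$ lies in $(K\cup T)\cap(A_i\cup Z)$, which is $K_1\cup T_1$, and similarly for $K_2$.
Moreover,
\begin{equation}\label{eq:glue}
K=K_1\cup K_2,\qquad T^+=T_1\cup T_2,\qquad (K_j\cup T_j)\cap T^+=T_j\quad\text{for }j\in[2].
\end{equation}
A \emph{split tree} is a binary tree of pieces obtained by repeated splitting.
Its root has $K$ equal to the set of all gates and $T=\Bc_1$, and its leaves have $|K|<20c$.
For a node $\nu$ and a source $x$, let $\mult_\nu(x)$ be the number of leaves $(K,T)$ in the subtree of $\nu$ with $x\in K$.
We write $\mult(x)$ when $\nu$ is the root, and note that $\mult(x)\ge1$.

\begin{lemma}\label{lem:trees}
Given $\delta\in(0,1]$, one can compute in time polynomial in $n$ and $1/\delta$ a list of split trees such that
\begin{enumerate}[(1)]
\item in each tree, all interfaces have size $O(\kappa(\delta^{-1}\log n))$, and
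\item for each source $x$, the average of $\mult(x)$ over the list is at most $1+3\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=O(n)$ be the number of gates, $\ell:=2\lceil\beta^{-1}\ln N\rceil$, and $r:=\lceil2\ell/\delta\rceil$.
Let $m=O(\kappa(r))$ be at least $20c$ and at least the bound on $|Z|$ in Lemma~\ref{lem:split}.
Given weights $\pi$ on the sources, extended by zero to the other gates, we build one tree as follows.
At a node $(K,T)$ with $|K|\ge20c$, we apply Lemma~\ref{lem:split} with $W=T$ if the depth is odd and $|T|\ge20c$, and with $W=K$ otherwise.
We split along the pair minimizing $\pi(K\cap A_i\cap B_i)$.

Each step at even depth shrinks $K$ by a factor $1-\beta$.
So the tree has depth at most $\ell$, and at most $2^\ell=n^{O(1)}$ leaves.
We always have $|T_j|\le|T|+m$, and $|T_j|\le(1-\beta)|T|+m$ when $W=T$.
As in the proof of Theorem~\ref{thm:rw}, all interfaces have size at most $3m/\beta$.

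By Lemma~\ref{lem:split}(3), every split satisfies $\pi(K_1)+\pi(K_2)\le(1+1/r)\pi(K)$.
Therefore
\[\sum_x\pi(x)\mult(x)\le(1+1/r)^\ell\sum_x\pi(x)\le(1+\delta)\sum_x\pi(x).\]
We conclude by Lemma~\ref{lem:mwu} with $z=\mult-1$ and $\Lambda=2^\ell$.
\end{proof}

\begin{lemma}\label{lem:dp}
Given a split tree whose interfaces have size at most $m$, the following can be done in time $2^{O(m)}$ times a polynomial in $n$ and the size of the tree.
\begin{enumerate}[(1)]
\item Suppose that $\varphi$ is positive, $w\ge0$, and a solution exists. Then we find a solution whose weight is at most $\sum_{x\text{ true in }X^*}w(x)\mult(x)$ for every solution $X^*$.
\item Let $\varphi$ and $w$ be arbitrary, and let $S_0$ be a set of sources containing every $x$ with $\mult(x)\ge2$. Then we find a solution of minimum weight among those making all of $S_0$ false, if there is one.
\end{enumerate}
\end{lemma}
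\begin{proof}
In case~(1), set $S_0:=\emptyset$.
A \emph{valuation} of a piece $(K,T)$ is a map $y\colon K\cup T\to\{0,1\}$.
Its \emph{cost} is the total weight of the sources of $K$ mapped to $1$.
For a sentence $g\in K$, we write $f_g(y)$ for the value of $f_g$ on the images of the arguments of $g$.
The valuation is \emph{exact} if it vanishes on $S_0\cap K$ and $y(g)=f_g(y)$ for all sentences $g\in K$.
It is \emph{safe} if $y(g)\le f_g(y)$ for all sentences $g\in K$.

For each node $\nu=(K,T)$ and each $\tau\colon T\to\{0,1\}$, we compute a value $\val(\nu,\tau)$.
When it is finite, we also compute a valuation $y_{\nu,\tau}$ extending $\tau$.
\begin{itemize}
\item At a leaf, $y_{\nu,\tau}$ is a cheapest exact valuation extending $\tau$, and $\val(\nu,\tau)$ is its cost. If there is none, the value is $\infty$.
\item At a node with children $\nu_1,\nu_2$, we set
\[\val(\nu,\tau):=\min_{\tau^+}\ \val(\nu_1,\tau^+|_{T_1})+\val(\nu_2,\tau^+|_{T_2}),\]
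where $\tau^+\colon T^+\to\{0,1\}$ ranges over the extensions of $\tau$. Let $y_1,y_2$ be the valuations of the children for an optimal $\tau^+$. Then $y_{\nu,\tau}$ maps a gate to $1$ if and only if $y_1$ or $y_2$ does.
\end{itemize}
By~\eqref{eq:glue}, each $y_j$ agrees with $\tau^+$ wherever both are defined, so $y_{\nu,\tau}$ extends $\tau^+$.
As $|T^+|\le2m$, the running time is as claimed.

\begin{claim}\label{cl:complete}
Let $X^*$ be a solution making all of $S_0$ false, and let $y^*$ give the truth value of each gate under $X^*$.
Then every node $\nu=(K,T)$ satisfies $\val(\nu,y^*|_T)\le\sum_xw(x)\mult_\nu(x)y^*(x)$.
\end{claim}
\begin{clproof}
At a leaf, the restriction of $y^*$ is exact.
At any other node, take $\tau^+=y^*|_{T^+}$, and use induction and $\mult_\nu=\mult_{\nu_1}+\mult_{\nu_2}$.
\end{clproof}

\begin{claim}\label{cl:safe}
In case~(1), $y_{\nu,\tau}$ is safe and has cost at most $\val(\nu,\tau)$.
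\end{claim}
\begin{clproof}
This is clear at a leaf.
At any other node, let $y:=y_{\nu,\tau}$, and consider $g\in K$ with $y(g)=1$.
We show that for some $j$, both $g\in K_j$ and $y_j(g)=1$.
By definition, $y_j(g)=1$ for some~$j$.
If $g\notin K_j$, then $g\in T_j\subseteq T^+$ and $g\in K_{3-j}$, so $y_{3-j}(g)=\tau^+(g)=1$ and $3-j$ works.

If $g$ is a source, its weight is thus counted in the cost of some $y_j$.
Since $w\ge0$, the bound on the cost follows by induction.
If $g$ is a sentence, then $f_g(y_j)=1$ because $y_j$ is safe.
As $y\ge y_j$ on the domain of $y_j$ and $f_g$ is monotone, $f_g(y)=1$.
\end{clproof}

\begin{claim}\label{cl:exact}
In case~(2), $y_{\nu,\tau}$ is exact and has cost $\val(\nu,\tau)$.
\end{claim}
\begin{clproof}
This is again clear at a leaf.
At any other node, $y_1$ and $y_2$ are exact by induction.
We show that they agree on every gate $g$ of their common domain, following a topological order of the circuit.
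If $g\in T^+$, both agree with $\tau^+$.
Otherwise $g\in K_1\cap K_2$.
If $g$ is a source, then $\mult(g)\ge2$, so $g\in S_0$ and both values are $0$.
If $g$ is a sentence, its arguments are in the common domain, so $y_1(g)=f_g(y_1)=f_g(y_2)=y_2(g)$.

Hence $y_{\nu,\tau}$ extends both $y_1$ and $y_2$, and is exact.
The costs add up, because the sources in $K_1\cap K_2$ have value $0$.
\end{clproof}

At the root $\nu$, choose $\tau\colon\Bc_1\to\{0,1\}$ minimizing $\val(\nu,\tau)$ subject to $f_\varphi(\tau)=1$.
If no such $\tau$ has a finite value, Claim~\ref{cl:complete} shows that no solution makes all of $S_0$ false.
Otherwise we output the tuple $X$ whose true sources are those that $y_{\nu,\tau}$ maps to $1$.

In case~(1), safety and monotonicity imply, by induction along the circuit, that every gate mapped to $1$ is true under $X$.
In case~(2), exactness implies that every gate is mapped to its truth value.
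In both cases $X$ is a solution, of weight at most $\val(\nu,\tau)$.
Claim~\ref{cl:complete} then gives~(1).
It also gives~(2), since sources outside $S_0$ have multiplicity $1$.
\end{proof}

\begin{theorem}\label{thm:main}
Given $\eps\in(0,1]$, the following can be done in time $2^{O(\kappa(\eps^{-1}\log n))}n^{O(1)}$.
\begin{enumerate}[(1)]
\item If $\varphi$ is positive, $w\ge0$, and a solution exists, we find one of weight at most $1+\eps$ times the minimum.
\item For arbitrary $\varphi$ and $w$, we find sets $D_1,\dots,D_J\subseteq V(G)$ such that each vertex is in at most $\eps J$ of them. For each $j$, we also find a solution of maximum weight among those whose sets are all disjoint from $D_j$, if there is one.
\end{enumerate}
\end{theorem}
\begin{proof}
Compute $J$ split trees by Lemma~\ref{lem:trees}, with $\delta:=\eps/(3h)$.
For~(1), apply Lemma~\ref{lem:dp}(1) to each tree and return the lightest solution found.
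For an optimal $X^*$, the bound of that lemma is, on average over the trees, at most $1+3\delta$ times the weight of $X^*$.

For~(2), let $D_j$ be the set of vertices $v$ such that some source $X_i(v)$ has multiplicity at least $2$ in the $j$-th tree.
Each vertex is in at most $3h\delta J=\eps J$ of these sets.
Apply Lemma~\ref{lem:dp}(2) to the $j$-th tree, with weights $-w$ and $S_0:=\{X_i(v):i\in[h],\,v\in D_j\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas} and of Theorem~\ref{thm:growth}(1)]
Minimization is Theorem~\ref{thm:main}(1).
For maximization, let $X^*$ be an optimal solution.
For each $j$, the set $X^*\setminus D_j$ is a solution disjoint from $D_j$, and the average weight of these sets is at least $(1-\eps)w(X^*)$.
So the best solution found by Theorem~\ref{thm:main}(2) is good enough.
The running time is $n^{O(1/\eps)}$ if $\gamma=1$.
For $\gamma>1$ and fixed $\eps$, it is $2^{O((\log n\log\log n)^\gamma)}$.
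The exact algorithm was given in Section~\ref{sec:split}.
\end{proof}

Theorem~\ref{thm:main}(2) also applies to some problems that are not monotone.
For \textsc{Maximum Induced Matching}, remove from an optimal matching both ends of every edge meeting $D_j$.
Each edge is removed for at most $2\eps J$ indices $j$, so we again get an approximation scheme.

\section{Lower bounds}\label{sec:lower}

The \emph{$b$-blowup} of a graph replaces each vertex by a clique of size $b$, and each edge by a complete bipartite graph.
Call a parameter $p$ \emph{regular} if it does not increase when taking subgraphs or adding isolated vertices, and if $p$ of the $b$-blowup of $H$ is bounded by a function of $p(H)$ and $b$.
Bandwidth, cutwidth, $\gr_\gamma$, and treewidth plus maximum degree are regular.

We use two known consequences of the ETH, for some constants $\Delta$, $\delta_0>0$, and $c_1$.
Both concern $m$-vertex graphs $F$ of maximum degree at most $\Delta$.
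\begin{enumerate}[(H1)]
\item The independence number $\alpha(F)$ cannot be computed in time $2^{o(m)}$~\cite{IPZ}.
\item Given $a\le m$, one cannot distinguish $\alpha(F)\ge a$ from $\alpha(F)\le a-\delta_0m$ in time $2^{o(m/\log^{c_1}m)}$.
\end{enumerate}
The second follows from Dinur's PCP theorem~\cite{Dinur} and the usual reduction from bounded-occurrence \textsc{3-SAT}; see~\cite[Section~3]{BDD}.

Bonnet, Dumas, and Duron~\cite{BDD} subdivide $F$ logarithmically many times, and take a lexicographic power to restore the gap.
We do the same, but route the subdivided edges through a prescribed tree.

\begin{lemma}\label{lem:route}
Let $F$ be an $m$-vertex graph of maximum degree at most $\Delta$, and let $T$ be an $m$-vertex tree of diameter at most $L$.
One can compute in polynomial time a graph $F'$, an integer $\sigma\le\Delta m(L+1)/2$, and a contraction sequence of $F'$ such that
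\begin{enumerate}[(1)]
\item $|V(F')|=m+2\sigma$ and $\alpha(F')=\alpha(F)+\sigma$, and
\item up to isolated vertices, every red graph is a subgraph of the $(\Delta+3)$-blowup of $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $V(F)$ with $V(T)$, and label each vertex by itself.
For each edge $uv$ of $F$, let $u=z_0,\dots,z_j=v$ be the path from $u$ to $v$ in $T$.
Subdivide $uv$ with $2(j+1)$ new vertices, labeled $z_0,z_0,z_1,z_1,\dots,z_j,z_j$ in order.
Let $F'$ be the result, and let $2\sigma$ be the number of new vertices.
Subdividing an edge twice increases $\alpha$ by exactly one~\cite{Poljak}, which gives~(1).

Call \emph{hub} of $z\in V(T)$ the part containing $z$.
We process the edges of $F$ one at a time, and merge each new vertex of the current edge into the hub of its label.
Adjacent vertices of $F'$ have equal or adjacent labels, so the same holds for parts joined by a red edge.
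A part incident with a red edge is a hub, or a singleton with a neighbor in a hub.
Such a singleton lies on the current edge, or is next to an end $z$ of an unprocessed edge, and then has label $z$.
So each label is carried by at most $1+2+\Delta$ non-isolated parts.

Once only hubs remain, we repeatedly merge a leaf of the tree into its neighbor.
The red graphs are then subgraphs of $T$.
\end{proof}

\begin{theorem}\label{thm:hard}
Let $p$ be a regular parameter.
Suppose that for every $m$, one can compute in time polynomial in $m$ an $m$-vertex tree $T_m$ of diameter $L(m)$, with $p(T_m)$ bounded by a constant.
Unless the ETH fails, there is $k$ such that the following hold for \textsc{Maximum Independent Set} on $n$-vertex graphs given with a witness of $p^\downarrow\le k$.
\begin{enumerate}[(1)]
\item If $L(m)=O(m^{1/\gamma})$ with $\gamma\ge1$, there is no exact algorithm in time $2^{o(n^{\gamma/(\gamma+1)})}$.
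\item If $L(m)=O(m^{1/\gamma})$ with $\gamma>1$, there is no constant-factor approximation in time $2^{(\log n)^{\gamma-\eta}}$, for any $\eta>0$.
\item If $L(m)=O(m/\log^{c_1+2}m)$, there is no constant-factor approximation in polynomial time.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $k$ bound $p$ on the $(\Delta+3)$-blowups of the trees $T_m$.
Given $F$, apply Lemma~\ref{lem:route} with $T_m$ and $L=L(m)$.
The graph $F'$ has $O(mL)$ vertices and comes with a witness of $p^\downarrow(F')\le k$.
Item~(1) now follows from~(H1).

For an instance of~(H2), either $\alpha(F')\ge a+\sigma$, or
\[\alpha(F')\le a+\sigma-\delta_0m\le(a+\sigma)\Big(1-\frac{\delta_0}{1+\Delta(L+1)}\Big).\]
Let $G:=(F')^{[b]}$.
Then $\alpha(G)=\alpha(F')^b$, and~\eqref{eq:lex} provides a witness of $p^\downarrow(G)\le k$.
For any fixed approximation ratio, some $b=O(L)$ makes the gap between the two cases larger than that ratio.
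The number $n$ of vertices of $G$ then satisfies $\log n=O(L\log m)$, and $G$ and its witness are built in time $n^{O(1)}$.

In case~(2) we may assume $\eta\le\gamma-1$.
The supposed algorithm would then distinguish the two cases in time $2^{m^{1-\eta/\gamma+o(1)}}$.
In case~(3), it would do so in time $2^{O(m/\log^{c_1+1}m)}$.
Both contradict~(H2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}(2)]
Consider the infinite rooted tree that has $n_j:=2^{\lfloor(\gamma-1)\log j\rfloor}$ vertices at each depth $j\ge1$, and in which vertices of equal depth have equally many children.
Note that $n_j=\Theta(j^{\gamma-1})$.
Take a ball of radius $\rho$ around a vertex of depth $j$.
If $j\le2\rho$, it lies at depth at most $3\rho$, so it has $O(\rho^\gamma)$ vertices.
If $j>2\rho$, it lies below one vertex of depth $j-\rho$.
It then has at most $n_{j+\rho}/n_{j-\rho}=O(1)$ vertices at each depth, hence $O(\rho)$ in total.

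So the first $m$ vertices in breadth-first order form a tree $T_m$ with bounded $\gr_\gamma$ and diameter $O(m^{1/\gamma})$.
We conclude by Theorem~\ref{thm:hard}.
\end{proof}

\begin{corollary}
Assume the ETH, and consider \textsc{Maximum Independent Set} with a witness given.
For every integer $\gamma\ge2$, there is $k$ such that reduced cutwidth at most $k$ allows no constant-factor approximation in time $2^{(\log n)^{\gamma-\eta}}$ for any $\eta>0$.
For some $k$, reduced (treewidth plus maximum degree) at most $k$ allows no constant-factor approximation in quasipolynomial time.
\end{corollary}
\begin{proof}
Let $a:=\lceil m^{1/\gamma}\rceil$.
Define a tree on $[a]^\gamma$ in which the parent of a tuple is obtained by decrementing its last coordinate larger than $1$.
In lexicographic order, each prefix is left by at most one edge per coordinate, and parents precede their children.
So the first $m$ tuples form a tree of cutwidth at most $\gamma$ and diameter $O(m^{1/\gamma})$.
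For the second statement, use balanced binary trees, whose diameter is $O(m^{1/\gamma})$ for every $\gamma$.
Both statements follow from Theorem~\ref{thm:hard}(2), in which $k$ does not depend on $\gamma$ once the trees are fixed.
\end{proof}

\section{Conclusion}

The growth degree of the red graphs determines the exponents of both exact and approximate first-order optimization, and linear growth yields a PTAS.
We do not know what happens for growth between $\rho$ and $\rho\log^{O(1)}\rho$.
In particular, does every regular parameter that allows superlinear growth exclude a PTAS?
We also do not know whether the running time in Theorem~\ref{thm:ptas} can be improved to $f(\eps)\,n^{O(1)}$.

Theorem~\ref{thm:ptas} needs a contraction sequence.
Without one, we only obtain the QPTAS and the subexponential algorithms of Corollary~\ref{cor:free}.
Does \textsc{Maximum Independent Set} have a PTAS on classes of bounded reduced bandwidth when only the graph is given?
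It would suffice to compute the sets of Theorem~\ref{thm:structure}(2) in polynomial time, which may be easier than approximating reduced bandwidth.

Finally, our minimization result is limited to positive first-order formulas.
\textsc{Feedback Vertex Set}, which is NP-hard already for $\cml^\downarrow\le3$~\cite{BC-hard}, is a natural next candidate for a PTAS.

\end{document}
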